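\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}
\usepackage[paper=a4paper, margin=2.5cm]{geometry}

\def\qed{\hfill $\square$ \bigskip}
\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \PP {\mathbb P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Gaussian smoothing and the stability of the \\ Brunn-Minkowski inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Eldan and Klartag that
the Brunn-Minkowski inequality for convex bodies becomes more stable in high
dimensions. If
$$ Vol_n \left( \frac{K+T}{2} \right) \leq R \sqrt{Vol_n(K) Vol_n(T)}, $$
then the second moments of $K$ and $T$, measured by the inertia form of $K$,
agree up to a relative error of $C R^5 / n^{1/4}$. The proof consists of the
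Pr\'ekopa-Leindler inequality and one Gaussian integral. It uses neither a thin
shell bound nor the central limit theorem for convex sets. The same argument
gives their estimate for the transportation distance, with the thin shell
parameter removed.
\end{abstract}

\section{Introduction}

By a convex body we mean a non-empty, bounded, open, convex subset of $\RR^n$.
According to the Brunn-Minkowski inequality, the volume of the Minkowski average
$(K+T)/2$ of two convex bodies is at least the geometric mean of their volumes.
This note is about pairs of bodies that satisfy the reverse inequality
\begin{equation}
Vol_n \left( \frac{K+T}{2} \right) \leq R \sqrt{Vol_n(K) Vol_n(T)}
\label{eq_R}
\end{equation}
for some $R \geq 1$.

\medskip The stability estimates of Diskant \cite{diskant}, Groemer
\cite{groemer} and Figalli, Maggi and Pratelli \cite{FMP} show that $T$ is then
close to a translate of $K$, provided that $R - 1$ is small in terms of the
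dimension. Eldan and Klartag \cite{EK} discovered that for large $n$, condition
(\ref{eq_R}) is restrictive even when $R$ is a large constant.

\medskip Write $\mu_K$ for the uniform probability measure on $K$, and $b_K$ and
$Cov(\mu_K)$ for its barycenter and covariance matrix. The {\it inertia form}
of $K$ is
$$ p_K(x) = \langle Cov(\mu_K)^{-1} x, x \rangle \qquad (x \in \RR^n). $$
The body $K$ is {\it isotropic} if $b_K = 0$ and $Cov(\mu_K)$ is the identity.
We prove the main theorem of \cite{EK} in the following form.

\begin{theorem} \label{thm_main}
Suppose that the convex bodies $K, T \subset \RR^n$ satisfy (\ref{eq_R}) for
some $R \geq 1$. Then,
\begin{equation}
\left| \, \frac{\int_T p_K(x - b_T) d\mu_T(x)}{\int_K p_K(x - b_K) d\mu_K(x)}
\ - \ 1 \, \right| \leq C \frac{R^5}{n^{1/4}},
\label{eq_main}
\end{equation}
where $C > 0$ is a universal constant.
\end{theorem}

In \cite[Theorem 1.1]{EK} the right-hand side is $C R^{\alpha_2} / n^{\alpha_1}$,
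for unspecified universal constants $\alpha_1, \alpha_2 > 0$. As explained there,
any such estimate implies a power-law thin shell bound. The {\it thin shell}
parameter is defined by $\sigma_n^2 = \sup \EE (|X| - \sqrt{n})^2$, the supremum
being over all isotropic, log-concave random vectors $X$ in $\RR^n$.

\medskip Both proofs in \cite{EK} start from a result at least as deep as a
power-law bound on $\sigma_n$. The first uses the pointwise central limit theorem
for convex sets \cite{EK_pt}. The second applies a thin shell bound to an
auxiliary measure, which is then analyzed by means of the Brenier map. Power-law
bounds on $\sigma_n$ were obtained through concentration on the orthogonal group
by Klartag \cite{K_power} and by Gu\'edon and Milman \cite{GM}, and through
Eldan's stochastic localization \cite{eldan} by Lee and Vempala \cite{LV}.
Fresen \cite{fresen} has a simpler argument, but it gains only a logarithmic
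factor. It is now known that $\sigma_n \leq C$. This is a theorem of Klartag and
Lehec \cite{KL}, and Chen and Klartag \cite{CK} gave a shorter proof based on
moment measures and the Monge-Amp\`ere equation. It is also contained in the
Kannan-Lov\'asz-Simonovits conjecture, recently proven in \cite{BKL, BK}.

\medskip None of these results is used below. Our proof of Theorem
\ref{thm_main} involves no random subspace, stochastic process, transportation
map or differential equation. It also yields a bound for the transportation
distance
$$ W_2(\mu_K, \mu_T) = \inf \sqrt{\EE |X - Y|^2}, $$
where the infimum is over all couplings of $X \sim \mu_K$ and $Y \sim \mu_T$.

\begin{theorem} \label{thm_W}
Suppose that the convex bodies $K, T \subset \RR^n$ satisfy (\ref{eq_R}), that
$K$ is isotropic and that $b_T = 0$. Then,
$$ \frac{W_2(\mu_K, \mu_T)}{\sqrt{n}} \leq C \frac{R^2 \sqrt{\log(2R)}}{n^{1/4}}, $$
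where $C > 0$ is a universal constant.
\end{theorem}

The bound in \cite[Theorem 1.2]{EK} is $C n^{-1/4} \sqrt{\sigma_n} R^{5/2}$.
The Gaussian example shows that $\sigma_n \geq c$, so Theorem \ref{thm_W}
contains that result, even after the optimal estimate $\sigma_n \leq C$ is
substituted into it. The exponent $1/4$ in (\ref{eq_main}) is not optimal:
combining $\sigma_n \leq C$ with the refinement in \cite[Theorem 4.5]{EK}, one
may take any $\alpha_1 < 1/2$. We do not reprove that refinement, nor the
results of \cite{EK} on unconditional bodies.

\medskip The idea is to show that any two subsets $A \subset K$ and
$B \subset T$ of substantial measure lie within distance about $n^{1/4}$ of
each other. Convolve the uniform measures on $A$ and $B$ with a Gaussian whose
variance in each direction is of order $\sqrt{n}$. After a mild truncation, a
second moment computation shows that both convolutions are close to the Gaussian
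itself, so they overlap. On the other hand, by (\ref{eq_R}) and the
Pr\'ekopa-Leindler inequality, the overlap is tiny when $A$ and $B$ are far apart.

\medskip The ingredients have well-known origins. Extracting the distance
between two sets from the Pr\'ekopa-Leindler inequality with a Gaussian weight
is Maurey's argument \cite{maurey}. Splitting a measure into Gaussian-weighted
pieces amounts to stochastic localization at a fixed time, see
\cite[Section 5]{KL_notes}, and our choice of scale is that of Lee and Vempala
\cite{LV}. Eldan \cite{eldan} already applied his process to the stability of
the Brunn-Minkowski inequality. The second moment identity (\ref{eq_chi}) is a
standard tool in hypothesis testing, see Ingster and Suslina \cite{IS}. What
seems to be new is the observation that this identity can replace the analysis
of the localization process, and that it handles two bodies at once, since both
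are compared with the same Gaussian.

\medskip Section 2 contains a crude tail estimate for linear functionals. In
Section 3 we bound the distance between subsets of $K$ and $T$, and in Section 4
we deduce the two theorems. The letters $c, C, \tilde{C}$ stand for positive
universal constants, not necessarily the same at each occurrence. All sets and
functions are Borel, and logarithms are natural.

\section{Background about one-dimensional marginals}

We use the Pr\'ekopa-Leindler inequality in the following form (see, e.g.,
\cite[Chapter 1]{pisier}). If $u, v, w: \RR^n \to [0, \infty)$ are integrable and
$\sqrt{u(x) v(y)} \leq w((x+y)/2)$ for all $x, y \in \RR^n$, then
\begin{equation}
\sqrt{\int_{\RR^n} u \cdot \int_{\RR^n} v} \, \leq \int_{\RR^n} w.
\label{eq_PL}
\end{equation}
For indicator functions this is the Brunn-Minkowski inequality, which implies
that the volumes of the parallel hyperplane sections of a convex body form a
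log-concave function.

\medskip The two lemmas of this section are routine. The first is a standard
fact, and the second is a variant of \cite[Corollary 2.4]{EK}. We prove both.

\begin{lemma} \label{lem_line}
Let $\xi$ be a random variable with mean zero and a log-concave density $g$.
Suppose that $m = g(b) > 0$ for some $b \in \RR$. Then
$\EE \exp(m |\xi| / 48) \leq 2$.
\end{lemma}

\textbf{Proof:} Replacing $\xi$ by $m \xi$, we may assume that $m = 1$. Then
$g(b \pm 3) \leq 1/e$, as otherwise $g \geq 1/e$ on an interval of length
$3 > e$. By log-concavity, $g(b + t) \leq e^{-|t|/3}$ for $|t| \geq 3$. Hence
$$ \PP( |\xi - b| \geq r ) \leq 6 e^{-r/3} \qquad (r \geq 0), $$
the case $r < 3$ being trivial. Integrating, we get
$|b| \leq \EE |\xi - b| \leq 18$ and $\EE e^{|\xi - b|/6} \leq 7$. Thus
$\EE e^{|\xi|/6} \leq 7 e^3 < 2^8$, and Jensen's inequality finishes the proof.
\qed

\begin{lemma} \label{lem_tails}
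Let $K, T, R$ be as in Theorem \ref{thm_W}, and set $L = 1200 R^2$. Then each of
the measures $\mu = \mu_{K/L}$ and $\mu = \mu_{T/L}$ satisfies
\begin{equation}
\int_{\RR^n} e^{\langle x, \theta \rangle} d\mu(x) \leq 2
\qquad \text{whenever} \ |\theta| \leq 1.
\label{eq_tails}
\end{equation}
\end{lemma}

\textbf{Proof:} Fix a unit vector $\theta$ and let
$H_t = \{ x \, ; \, \langle x, \theta \rangle = t \}$. Under $\mu_K$ and $\mu_T$,
the functional $\langle x, \theta \rangle$ has mean zero and the respective
log-concave densities
$$ f(t) = \frac{Vol_{n-1}(K \cap H_t)}{Vol_n(K)}, \qquad
   g(t) = \frac{Vol_{n-1}(T \cap H_t)}{Vol_n(T)}. $$
Since $K$ is isotropic, Chebyshev's inequality gives $\int_{-2}^2 f \geq 3/4$,
so $f(a) \geq 1/6$ for some $a$. The section of $(K+T)/2$ by $H_{(a+t)/2}$
contains the Minkowski average of $K \cap H_a$ and $T \cap H_t$. By the
Brunn-Minkowski inequality, its $(n-1)$-dimensional volume is at least
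$\sqrt{Vol_n(K) Vol_n(T) f(a) g(t)}$. Integrating over $t$ and using (\ref{eq_R}),
$$ 2R \geq \int_{\RR} \sqrt{f(a) g(t)} \, dt \geq \frac{1}{\sqrt{6 \sup g}}. $$
Therefore each of $f$ and $g$ takes a value larger than $1/(25 R^2)$. By Lemma
\ref{lem_line}, the integral of $\exp(|\langle x, \theta \rangle| / L)$ with
respect to either $\mu_K$ or $\mu_T$ is at most $2$. This holds for all unit
vectors $\theta$, and (\ref{eq_tails}) follows. \qed

\section{Deriving a distance estimate from Gaussian smoothing}

This section is the heart of the proof. Convexity plays no role in it. For
$s > 0$, consider the Gaussian density
$$ \gamma_s(z) = \left( \frac{s}{2\pi} \right)^{n/2} e^{-s |z|^2 / 2}
\qquad (z \in \RR^n). $$
We need two identities, valid for all $x, y \in \RR^n$. Since
$|z-x|^2 + |z-y|^2 - |z|^2 = |z - x - y|^2 - 2 \langle x, y \rangle$, we have
\begin{equation}
\int_{\RR^n} \frac{\gamma_s(z - x) \gamma_s(z - y)}{\gamma_s(z)} \, dz
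= e^{s \langle x, y \rangle}.
\label{eq_chi}
\end{equation}
By the parallelogram law, for every $z \in \RR^n$,
\begin{equation}
\sqrt{\gamma_s(z - x) \gamma_s(z - y)}
= e^{-s |x - y|^2 / 8} \, \gamma_s \left( z - \frac{x+y}{2} \right).
\label{eq_mid}
\end{equation}
The first identity shows that Gaussian noise of variance about $\sqrt{n}$ largely
conceals from which subset a random point was drawn.

\begin{lemma} \label{lem_smooth}
Let $\mu$ be a probability measure on $\RR^n$ satisfying (\ref{eq_tails}). Let
$\ell \geq 1$ and let $A \subset \RR^n$ be a set with $\mu(A) \geq 6 e^{-\ell}$.
Denote
$$ A' = \{ x \in A \, ; \, |x| \leq \ell \sqrt{n} \}, \qquad
   s = \frac{1}{5 \ell^2 \sqrt{n}}. $$
Then $\mu(A') \geq 2 e^{-\ell}$, and the probability density
$F(z) = \mu(A')^{-1} \int_{A'} \gamma_s(z - x) d\mu(x)$ satisfies
$$ \int_{\RR^n} |F - \gamma_s| \leq \frac{1}{2}. $$
\end{lemma}

\textbf{Proof:} The function $\cosh \sqrt{t} = \sum_k t^k / (2k)!$ is convex on
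$[0, \infty)$. Thus, by (\ref{eq_tails}),
$$ \int_{\RR^n} \cosh \left( \frac{|x|}{\sqrt{n}} \right) d\mu(x)
\leq \frac{1}{n} \sum_{i=1}^n \int_{\RR^n} \cosh(x_i) \, d\mu(x) \leq 2. $$
Markov's inequality gives $\mu(A \setminus A') \leq 2 / \cosh \ell \leq 4 e^{-\ell}$,
so $\mu(A') \geq 2 e^{-\ell}$.

\medskip Let $X, X'$ be independent random vectors, each distributed according to
$\mu$ conditioned on $A'$. Fixing $X'$ and using (\ref{eq_tails}) with
$\theta = X' / (\ell \sqrt{n})$, we obtain
$$ \EE \exp \left( \frac{\langle X, X' \rangle}{\ell \sqrt{n}} \right)
\leq \frac{2}{\mu(A')} \leq e^{\ell}. $$
Jensen's inequality for the concave function $t^{1/(5\ell)}$ now yields
$\EE e^{s \langle X, X' \rangle} \leq e^{1/5}$. Note that
$F(z)^2 = \EE \, \gamma_s(z - X) \gamma_s(z - X')$. By the Cauchy-Schwarz
inequality and (\ref{eq_chi}),
$$ \left( \int_{\RR^n} |F - \gamma_s| \right)^2
\leq \int_{\RR^n} \frac{(F - \gamma_s)^2}{\gamma_s}
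= \int_{\RR^n} \frac{F^2}{\gamma_s} - 1
= \EE e^{s \langle X, X' \rangle} - 1 \leq e^{1/5} - 1 < \frac{1}{4}. $$
\qed

The second identity turns this into a bound on
$dist(A,B) = \inf \{ |x - y| \, ; \, x \in A, y \in B \}$.

\begin{proposition} \label{prop_dist}
Let $K, T \subset \RR^n$ be non-empty, bounded, open sets satisfying (\ref{eq_R}),
and assume that both $\mu_K$ and $\mu_T$ satisfy (\ref{eq_tails}). Let
$\ell \geq 1$, and let $A \subset K$ and $B \subset T$ be sets with
$\mu_K(A), \mu_T(B) \geq 6 e^{-\ell}$. Then,
$$ dist(A,B)^2 \leq 40 \sqrt{n} \cdot \ell^2 (\ell + \log R). $$
\end{proposition}

\textbf{Proof:} Apply Lemma \ref{lem_smooth} to $(\mu_K, A)$ and to $(\mu_T, B)$.
The parameter $s$ is the same in both cases. We obtain subsets $A' \subset A$ and
$B' \subset B$, and probability densities $F$ and $G$, each within $L^1$-distance
$1/2$ of $\gamma_s$. Consequently,
\begin{equation}
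\int_{\RR^n} \sqrt{FG} \geq \int_{\RR^n} \min \{ F, G \}
= 1 - \frac{1}{2} \int_{\RR^n} |F - G| \geq \frac{1}{2}.
\label{eq_overlap}
\end{equation}
Write $d = dist(A,B)$ and $M = (K+T)/2$, and fix $z \in \RR^n$. If $x \in A'$ and
$y \in B'$, then $|x - y| \geq d$ and $(x+y)/2 \in M$. In view of (\ref{eq_mid}),
we may apply (\ref{eq_PL}) to the functions
$$ u = 1_{A'} \, \gamma_s(z - \cdot), \qquad
   v = 1_{B'} \, \gamma_s(z - \cdot), \qquad
   w = e^{-s d^2/8} \, 1_M \, \gamma_s(z - \cdot). $$
This gives
$$ \sqrt{Vol_n(A') Vol_n(B')} \cdot \sqrt{F(z) G(z)}
\leq e^{-s d^2 / 8} \int_M \gamma_s(z - x) dx. $$
Integrate over $z$ and divide by $\sqrt{Vol_n(K) Vol_n(T)}$. By (\ref{eq_R}),
$$ \sqrt{\mu_K(A') \mu_T(B')} \int_{\RR^n} \sqrt{FG} \, \leq R e^{-s d^2/8}. $$
The left-hand side is at least $e^{-\ell}$, by Lemma \ref{lem_smooth} and
(\ref{eq_overlap}). Hence $d^2 \leq 8 (\ell + \log R) / s$, which is the required
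bound. \qed

\section{Obtaining the stability estimates by comparing quantiles}

It remains to apply Proposition \ref{prop_dist} to level sets. Let $K, T, R$ be as
in Theorem \ref{thm_W}. For $0 < t < 1$ define
$$ \ell(t) = \log \frac{6}{\min \{ t, 1-t \}}, \qquad
   D(t) = 1200 R^2 \cdot n^{1/4} \, \ell(t) \sqrt{40 (\ell(t) + \log R)}. $$
Condition (\ref{eq_R}) is preserved when both bodies are dilated by the same
factor. By Lemma \ref{lem_tails}, Proposition \ref{prop_dist} therefore applies to
$K/L$ and $T/L$. Scaling back, we see that for $A \subset K$ and $B \subset T$,
\begin{equation}
\mu_K(A), \, \mu_T(B) \geq \min \{ t, 1-t \}
\quad \Longrightarrow \quad dist(A,B) \leq D(t).
\label{eq_dist}
\end{equation}
All powers of $\ell(t)$ are integrable on $(0,1)$. Thus, writing $\| \cdot \|_2$
for the norm in $L^2(0,1)$,
\begin{equation}
\| D \|_2 \leq C R^2 \sqrt{\log (2R)} \cdot n^{1/4}.
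\label{eq_D}
\end{equation}

The {\it quantile function} of a bounded function $u: K \to \RR$ is
$$ u^*(t) = \inf \{ r \in \RR \, ; \, \mu_K( u \leq r ) \geq t \}
\qquad (0 < t < 1). $$
Its distribution under the Lebesgue measure on $(0,1)$ is that of $u$ under
$\mu_K$, and
\begin{equation}
\mu_K( u \leq u^*(t) ) \geq t, \qquad \mu_K( u \geq u^*(t) ) \geq 1 - t.
\label{eq_quant}
\end{equation}
For a bounded function $v: T \to \RR$ we define $v^*$ in the same way, using
$\mu_T$.

\medskip
\textbf{Proof of Theorem \ref{thm_main}:} Neither (\ref{eq_R}) nor (\ref{eq_main})
changes if we translate one of the bodies, or apply the same invertible linear map
to both. So we may assume that $K$ is isotropic and that $b_T = 0$, in which case
$p_K(x) = |x|^2$. Let $u$ and $v$ be the restrictions of the Euclidean norm to $K$
and to $T$. We claim that
\begin{equation}
|u^*(t) - v^*(t)| \leq D(t) \qquad (0 < t < 1).
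\label{eq_norms}
\end{equation}
Indeed, if $u^*(t) \geq v^*(t)$, consider the sets
\begin{equation}
A = \{ x \in K \, ; \, u(x) \geq u^*(t) \}, \qquad
B = \{ y \in T \, ; \, v(y) \leq v^*(t) \}.
\label{eq_AB}
\end{equation}
Their distance is at least $u^*(t) - v^*(t)$ by the triangle inequality, and at
most $D(t)$ by (\ref{eq_dist}) and (\ref{eq_quant}). If $u^*(t) < v^*(t)$, reverse
both inequalities in (\ref{eq_AB}). This proves (\ref{eq_norms}).

\medskip We have $\| u^* \|_2 = \sqrt{n}$, and the ratio of integrals in
(\ref{eq_main}) equals $\rho^2$, where $\rho = \| v^* \|_2 / \sqrt{n}$. From
(\ref{eq_norms}) and (\ref{eq_D}),
$$ |\rho - 1| \leq \frac{\| D \|_2}{\sqrt{n}} \leq C \frac{R^{5/2}}{n^{1/4}}. $$
Hence $|\rho^2 - 1| \leq 2 |\rho - 1| + |\rho - 1|^2 \leq \tilde{C} R^5 / n^{1/4}$.
\qed

\textbf{Proof of Theorem \ref{thm_W}:} The Kantorovich duality theorem
\cite[Theorem 1.3]{villani} states that
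$$ W_2^2(\mu_K, \mu_T) = \sup \left( \int_K u \, d\mu_K - \int_T v \, d\mu_T \right), $$
where the supremum is over all bounded, continuous functions $u: K \to \RR$ and
$v: T \to \RR$ with $u(x) - v(y) \leq |x - y|^2$ for all $x \in K$ and $y \in T$.
Fix such a pair, let $0 < t < 1$, and define $A$ and $B$ by (\ref{eq_AB}). Any
$x \in A$ and $y \in B$ satisfy $u^*(t) - v^*(t) \leq |x - y|^2$. Thus, by
(\ref{eq_dist}) and (\ref{eq_quant}),
$$ u^*(t) - v^*(t) \leq dist(A,B)^2 \leq D(t)^2. $$
Integrating over $t$ gives $\int u \, d\mu_K - \int v \, d\mu_T \leq \| D \|_2^2$,
and the theorem follows from (\ref{eq_D}). \qed

\textbf{Remark.} The thin shell bound that is implicit in Theorem \ref{thm_main}
can be read off directly. Take $T = K$ isotropic and $R = 1$, and let $u$ be any
$1$-Lipschitz function on $K$. Applying (\ref{eq_dist}) to level sets of $u$ gives
$|u^*(t) - u^*(1/2)| \leq D(t)$, so the variance of $u$ under $\mu_K$ is at most
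$C \sqrt{n}$. For $u(x) = |x|$ we obtain a shell of width $C n^{1/4}$, the bound
that Lee and Vempala \cite{LV} proved by stochastic localization.

\end{document}
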